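\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Leb}{\mathscr L}
\newcommand{\Haus}{\mathscr H}
\numberwithin{equation}{section}

\title[Uniform BV estimates for 2d autonomous flows]{Uniform BV estimates for the flow of 2d autonomous vector fields}
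\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the flow of a bounded, autonomous, divergence-free planar BV vector field agrees with a BV map outside an explicit small set. The vector field need not be continuous, and it enters the bounds only through its total variation. For these vector fields we deduce the endpoint $p=1$ of the Crippa--De Lellis estimate and Bressan's mixing inequality, both of which fail for time-dependent vector fields. Two examples show that the exponential in the Lusin--Lipschitz bound and a double logarithm in the BV bound are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $b:(0,\infty)\times\R^d\to\R^d$ be a bounded vector field. Our results concern autonomous vector fields in the plane, but we first recall the general picture. Below Lipschitz regularity, the ODE driven by $b$ is understood in the following sense.

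\begin{definition}
A map $X:[0,\infty)\times\R^d\to\R^d$ is a \emph{regular Lagrangian flow} of $b$ if
\begin{enumerate}
\item for $\Leb^d$-a.e. $z$, the identity $X(t,z)=z+\int_0^tb(s,X(s,z))\,ds$ holds for all $t\ge0$;
\item the measures $X(t,\cdot)_\sharp\Leb^d$ are bounded by a fixed multiple of $\Leb^d$.
\end{enumerate}
\end{definition}

For divergence-free vector fields, such a flow exists and is unique under Sobolev regularity by DiPerna and Lions \cite{DL}, and under BV regularity by Ambrosio \cite{Amb}. In the BV case it is differentiable in measure \cite{BD}. If $b\in L^1_tW^{1,p}_x$ with $p>1$, it is approximately differentiable \cite{ALM}, and Crippa and De Lellis \cite{CDL} proved that, locally and outside a set of measure $\e$,
\begin{equation}\label{E_CDL}
\Lip X(t)\le\exp\Big(C_p\,\e^{-1/p}\int_0^t\|Db(s)\|_{L^p}\,ds\Big).
\end{equation}
Sobolev regularity of the flow can fail \cite{Jab,ACM}.

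The estimate \eqref{E_CDL} with $p=1$ would imply Bressan's conjecture \cite{Bre} that mixing down to scale $\delta$ requires $\int\|Db(s)\|_{L^1}ds\gtrsim|\log\delta|$. This inequality holds for compositions of quarter turns of squares \cite{HSSS} and for shear flows \cite{Coo}. An asymptotic version holds for time-periodic $W^{1,p}$ vector fields, $p>1$ \cite{BCJ}, and a bound of tower type holds for general BV vector fields \cite{HS}. The conjecture itself has recently been disproved by Bou-Rabee and Cooperman \cite{BC}, with time-dependent divergence-free vector fields on $\T^2$.

\subsection{The planar autonomous case}
From now on we assume that
\begin{equation}\label{E_ass}
b\in\BV(\R^2;\R^2)\cap L^\infty,\qquad \operatorname{div}b=0,\qquad b\text{ has compact support},
\end{equation}
and we write $\|Db\|:=|Db|(\R^2)$. Then $b=\nabla^\perp H=(-\partial_2H,\partial_1H)$ for a compactly supported Lipschitz function $H$. The level sets of $H$ carry the trajectories, and they are the basis of the uniqueness theory of Alberti, Bianchini and Crippa \cite{ABC1,ABC2}.

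Two regularity results are closest to ours. Marconi \cite[Theorem 1.4]{Mar} considered \emph{continuous} $b$ and the preimage $\Omega$ of the regular values of $H$. He proved that on $\Omega$ the map $X(t)$ is continuous and BV, and that it is $W^{1,p}$ if $b$ is. These bounds are local in $\Omega$ (see Remark \ref{R_local}). They grow linearly in $t$, see also \cite{BCM}, and their constants depend on the modulus of continuity of $b$ and on a lower bound for $|b|$ on whole level sets. He also showed that $X(t)$ need not belong to $\BV_\loc(\R^2)$, even if $b\in W^{1,p}_\loc$ for every $p<\infty$.

Without continuity, Bonicatto and Marconi \cite{BM} proved that $X(t)$ is Lipschitz outside a set of measure $\e$, with constant $C(\e,b)(1+t)$. They point out that their proof gives no explicit dependence on $\e$ and no control in terms of $\|Db\|$, and that an analogue of \eqref{E_CDL} is unknown even in this setting. The sharp mixing rates of \cite{HLZ}, for $C^2$ Hamiltonians with finitely many critical points, also have constants that depend on the vector field.

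All the constants $C$ in our estimates are absolute. We use two quantities attached to a single trajectory. The first is the \emph{speed ratio} $\kappa_t(z)$, the least $\kappa\ge1$ such that
\begin{equation*}
\kappa^{-1}|b(z)|\le|b(X(s,z))|\le\kappa|b(z)|\qquad\text{for a.e. }s\in(0,t),
\end{equation*}
with $\kappa_t(z)=\infty$ if there is none. The second is the minimal period $P(z)$ of $X(\cdot,z)$, with $P(z)=\infty$ if this curve is constant or not periodic.

For continuous vector fields the speed ratio is enough. Let $\Omega_t$ be the set of starting points of integral curves that stay in $\{b\ne0\}$ during $[0,t]$. It contains $\Omega$.

\begin{proposition}\label{P_local}
Let $b$ be continuous and satisfy \eqref{E_ass}. Then $\Omega_t$ is open and has full measure in $\{b\neq0\}$. On $\Omega_t$ both $X(t)$ and $\kappa_t$ have continuous representatives, $X(t)\in\BV_\loc(\Omega_t)$, and
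\begin{equation*}
\int_{\Omega_t}\kappa_t^{-3}\,d|D(X(t)-\id)|\le Ct\|Db\|.
\end{equation*}
If $b\in W^{1,p}$ with $1\le p\le\infty$, then $X(t)\in W^{1,p}_\loc(\Omega_t)$ and
\begin{equation*}
\|\kappa_t^{-3}D(X(t)-\id)\|_{L^p(\Omega_t)}\le Ct\|Db\|_{L^p}.
\end{equation*}
\end{proposition}

The main result removes the continuity assumption.

\begin{theorem}\label{T_global}
Let $b$ satisfy \eqref{E_ass}, let $\kappa>1$ and $0<\tau\le t$, and set
\begin{equation*}
E=E(t,\kappa,\tau):=\{z\in\R^2:\kappa_t(z)\le\kappa,\ P(z)\ge\tau\}.
\end{equation*}
Then
\begin{equation}\label{E_size}
\Leb^2(\R^2\setminus E)\le\Big(\frac t{\log\kappa}+\tau\Big)\|Db\|.
\end{equation}
Moreover, there are a measure $\nu$ and maps $W_s\in\BV(\R^2;\R^2)$, $0\le s\le t$, such that $X(s)=\id+W_s$ a.e. in $E$, $|DW_s|\le\nu$, and
\begin{equation}\label{E_main}
\nu(\R^2)\le C\kappa^3\log\log\Big(\frac{4t}\tau\Big)\,t\|Db\|.
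\end{equation}
\end{theorem}

If $b$ is continuous, every compact subset of $\Omega$ lies in some $E(t,\kappa,\tau)$, so the theorem contains the BV statement of \cite{Mar}. Since its bounds are explicit, it also yields \eqref{E_CDL} for $p=1$. We obtain it together with the pointwise form used for $p>1$ in \cite{BN}.

\begin{theorem}\label{T_Lusin}
Let $b$ satisfy \eqref{E_ass} and let $t>0$.
\begin{enumerate}
\item There is $g:\R^2\to[0,\infty]$ with $\|g\|_{L^1}\le Ct\|Db\|$ such that, for all $z,z'$ and all $s\in[0,t]$,
\begin{equation*}
|X(s,z)-X(s,z')|\le2e^{g(z)+g(z')}|z-z'|.
\end{equation*}
\item For every $\e>0$ there is a set $B$ with $\Leb^2(B)\le\e$ such that, for all $s\in[0,t]$,
\begin{equation*}
\Lip\big(X(s)|_{\R^2\setminus B}\big)\le\exp\big(Ct\|Db\|/\e\big).
\end{equation*}
\end{enumerate}
The same holds for bounded, autonomous, divergence-free BV vector fields on $\T^2=\R^2/\Z^2$, with the geodesic distance and with $\|Db\|=|Db|(\T^2)$.
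\end{theorem}

In particular, no counterexample to Bressan's conjecture on $\T^2$ is both autonomous and divergence-free.

\begin{corollary}\label{C_mix}
Let $b\in\BV(\T^2;\R^2)$ be bounded and divergence-free, and let $A=\{(x,y)\in\T^2:0\le y<1/2\}$ and $\alpha\in(0,1/2)$. If $X(t,A)$ fills at most a fraction $1-\alpha$ of every ball of radius $\delta$, then
\begin{equation*}
\delta\ge\tfrac18\exp\big(-Ct|Db|(\T^2)/\alpha\big).
\end{equation*}
\end{corollary}

Our last statement concerns optimality.

\begin{proposition}\label{P_example}
There is $c>0$ with the following properties.
\begin{enumerate}
\item There are smooth, equibounded, divergence-free vector fields $b_N$, $N\ge1$, supported in a fixed disc, such that $\|Db_N\|\le N/c$ and their flows satisfy
\begin{equation*}
\Lip\big(X_N(1)|_{\R^2\setminus B}\big)\ge ce^{cN}\qquad\text{whenever }\Leb^2(B)\le c.
\end{equation*}
\item For arbitrarily small $\tau>0$ there is $b\not\equiv0$ as in \eqref{E_ass} such that $\R^2\setminus E(1,\sqrt2,\tau)$ is negligible and
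\begin{equation*}
|D(X(1)-\id)|(\R^2)\ge c\log\log(4/\tau)\,\|Db\|.
\end{equation*}
\end{enumerate}
\end{proposition}

For a fixed vector field and $t\to\infty$, the linear bound of \cite{BM} is smaller than that of Theorem \ref{T_Lusin}. However, part (1), applied to $b_N/N$ at time $N$, shows that the constant $C(\e,b)$ there cannot be bounded in terms of $\e$ and $\|Db\|$. We do not claim that the power of $\kappa$, or the rate in Corollary \ref{C_mix}, is optimal.

As in \cite{BM,Mar}, we compare travel times on neighboring level sets. Expressing their variation through $\curl(b/|b|^2)$ is classical; see for instance \cite[Section 2]{BCM}. Two further ingredients give Theorem \ref{T_global}. The first is a change of time, under which trajectories cross the slow regions almost instantly. For a Morse Hamiltonian this produces an extension of $X(s)|_E$ whose gradient is controlled up to the separatrices, but which jumps across them. The second is a bound for the sum of these jumps that does not depend on the number of saddles. It rests on the fact that separatrix loops in the plane are nested.

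\section{Local estimate for continuous vector fields}

This section contains the proof of Proposition \ref{P_local}. The two lemmas that precede it do not concern continuous vector fields specifically, and will be used again. Matrices carry the Hilbert--Schmidt norm.

We rely on the following facts from \cite[Section 6]{Amb}. If $b\in\BV_\loc$ is bounded, autonomous and divergence-free, then $X(t)$ preserves $\Leb^2$, and its inverse is the flow of $-b$. If $b_n$ are smooth, Lipschitz, equibounded and divergence-free, and $b_n\to b$ in $L^1_\loc$, then their flows satisfy $\sup_{s\le t}|X_n(s)-X(s)|\to0$ in $L^1_\loc$ for every $t$. Approximating $b$ by continuous functions and using the invariance of $\Leb^2$, one also gets $b_n\circ X_n\to b\circ X$ in $L^1_\loc$. Hence, along a subsequence, for a.e. $z$,
\begin{equation}\label{E_conv}
\begin{gathered}
b_n(z)\to b(z),\qquad X_n(\cdot,z)\to X(\cdot,z)\ \text{ locally uniformly on }[0,\infty),\\
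b_n(X_n(s,z))\to b(X(s,z))\ \text{ for a.e. }s>0.
\end{gathered}
\end{equation}

\begin{lemma}\label{L_size}
If $b$ satisfies \eqref{E_ass}, then
\begin{equation*}
\int_{\R^2}\log\kappa_t\,dz\le t\|Db\|\qquad\text{and}\qquad\int_{\R^2}\frac{dz}{P}\le\|Db\|.
\end{equation*}
\end{lemma}

\begin{proof}
Let $b_n$ be mollifications of $b$ satisfying \eqref{E_conv}, and set
\begin{equation}\label{E_An}
A_n(z):=\int_0^t|Db_n|(X_n(s,z))\,ds,\qquad A_\infty:=\liminf_nA_n.
\end{equation}
By Fatou's lemma, $\int A_\infty\le t\|Db\|$. Fix $z$ for which \eqref{E_conv} holds and $A_\infty(z)<\infty$. The velocity $v_n(s)=b_n(X_n(s,z))$ solves $\dot v_n=Db_n(X_n)v_n$. Thus either $v_n\equiv0$, or $v_n$ never vanishes and both $\log|v_n|$ and the argument of $v_n$ have variation at most $A_n(z)$ on $[0,t]$. In the limit we get $\log\kappa_t(z)\le A_\infty(z)$, which is the first claim.

If $P(z)<\infty$, then $[0,t]$ contains $\lfloor t/P(z)\rfloor$ disjoint open intervals of length $P(z)$. On each of them $v=b(X(\cdot,z))$ has zero mean and is not a.e. zero. So each of them contains two times at which $v_n\to v$ and at which the two values of $v$ have negative scalar product. It follows that $A_\infty(z)\ge\frac\pi2\lfloor t/P(z)\rfloor$, and therefore $\int t^{-1}\lfloor t/P\rfloor\,dz\le\|Db\|$. We let $t\to\infty$ and use Fatou's lemma again.
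\end{proof}

Now let $H$ be smooth, let $b=\nabla^\perp H$, and let $\rho$ be a smooth positive function on $\{b\ne0\}$. On this set we define
\begin{equation}\label{E_frame}
u:=\frac b\rho,\qquad\omega:=\frac{\rho\,b}{|b|^2},\qquad\sigma:=\frac{\curl\omega}\rho,
\end{equation}
where $\curl\omega=\partial_1\omega_2-\partial_2\omega_1$. We denote by $Y_r(z)$ the flow of $u$ in $\{b\ne0\}$. It has the same orbits as the flow of $b$, and it preserves $\rho\Leb^2$.

\begin{lemma}\label{L_var}
Let $f:\R^2\to\R^2$ be smooth and let $I_s(z):=\int_0^sf(Y_r(z))\,dr$. Suppose that $Y_r(z)$ is defined and $|f(Y_r(z))|\le M$ for $0\le r\le t$. Then, for $0\le s\le t$,
\begin{equation}\label{E_DI}
\begin{split}
|DI_s(z)|\le{}&|\omega(z)|\int_0^t\big(|Df||u|\big)(Y_r(z))\,dr\\
&+|b(z)|\int_0^t\Big(\frac{|Df|}{|b|}+2M|\sigma|\Big)(Y_r(z))\,dr.
\end{split}
\end{equation}
The union of the closed orbits of $Y$ is open. On it, the minimal period $T$ of $Y$ is smooth and
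\begin{equation}\label{E_DT}
|\nabla T(z)|\le|b(z)|\int_0^{T(z)}|\sigma|(Y_r(z))\,dr.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta:=\nabla H/|\nabla H|^2$. The bases $(u,\eta)$ and $(\omega,\nabla H)$ are dual, so
\begin{equation*}
|DI_s|\le|\omega|\,|DI_s\,u|+|b|\,|DI_s\,\eta|.
\end{equation*}
The identity $DI_s\,u=f(Y_s)-f$ gives the first term in \eqref{E_DI}.

For the second term let $\xi(r):=DY_r(z)\eta(z)$, so that $\dot\xi=Du\,\xi$. Since $H\circ Y_r=H$, we have $\nabla H(Y_r)\cdot\xi=1$, that is, $\det(u,\xi)=-1/\rho$. Differentiating $\omega\cdot u=1$ in the direction $\xi$, we find
\begin{equation*}
\frac d{dr}\big(\omega(Y_r)\cdot\xi\big)=(D\omega\,u)\cdot\xi-(D\omega\,\xi)\cdot u=\curl\omega\,\det(u,\xi)=-\sigma(Y_r).
\end{equation*}
Therefore
\begin{equation}\label{E_xi}
\xi(r)=\eta(Y_r)-S(r)u(Y_r),\qquad S(r):=\int_0^r\sigma(Y_{r'})\,dr'.
\end{equation}
Since $(Df\,u)(Y_r)=\frac d{dr}f(Y_r)$, an integration by parts gives
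\begin{equation*}
DI_s\,\eta=\int_0^sDf(Y_r)\xi(r)\,dr=\int_0^s\Big[(Df\,\eta)(Y_r)+\sigma(Y_r)\big(f(Y_r)-f(Y_s)\big)\Big]dr.
\end{equation*}
This proves \eqref{E_DI}.

The return map to a short segment transversal to a closed orbit preserves $H$, so it is the identity. Hence nearby orbits are closed, and $T$ is smooth by the implicit function theorem. Clearly $\nabla T\cdot u=0$. Differentiating $Y_{T(z)}(z)=z$ in the direction $\eta$ and using \eqref{E_xi}, we get $\nabla T\cdot\eta=S(T)$. This proves \eqref{E_DT}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P_local}]
Here $H\in C^1$, so every integral curve lies in a level set. Near a point where $b\neq0$ the level set is a $C^1$ arc. The arclength along it solves a scalar autonomous equation with continuous, nonvanishing right-hand side. Hence integral curves are unique as long as they stay in $\{b\ne0\}$.

Suppose that $z_n\to z\in\Omega_t$ and that continuous vector fields $b_n$ converge uniformly to $b$. By uniqueness and the Arzel\`a--Ascoli theorem, any integral curves of $b_n$ from $z_n$ converge uniformly on $[0,t]$ to the integral curve of $b$ from $z$. Taking $b_n=b$, we see that $\Omega_t$ is open and that $X(t)$ and $\kappa_t$ are continuous on it. By Lemma \ref{L_size}, $\kappa_t<\infty$ a.e., so $\{b\neq0\}\setminus\Omega_t$ is negligible.

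Next take for $b_n$ the mollifications of $b$. Then $X_n(t)\to X(t)$ locally uniformly in $\Omega_t$, and the speed ratios $\kappa_{n,t}$ of $b_n$ converge to $\kappa_t$ in the same sense. We apply \eqref{E_DI} to $b_n$ with $\rho=1$, $f=b_n$ and $M=\kappa_{n,t}(z)|b_n(z)|$. In this case $I_t=X_n(t)-\id$ and $|\sigma|\le C|Db_n|/|b_n|^2$. Hence, on each compact subset of $\Omega_t$ and for large $n$,
\begin{equation*}
|D(X_n(t)-\id)|\le C\kappa_{n,t}^3A_n,
\end{equation*}
with $A_n$ as in \eqref{E_An}. Since $X_n(s)$ preserves $\Leb^2$, we have $\|A_n\|_{L^1}\le t\|Db\|$, and $\|A_n\|_{L^p}\le t\|Db\|_{L^p}$ in the Sobolev case. For the same reason the $A_n$ are equi-integrable if $b\in W^{1,1}$. The conclusions follow by weak compactness and lower semicontinuity.
\end{proof}

\section{Global estimate for BV vector fields}

We now turn to Theorem \ref{T_global}. We fix $t,\kappa,\tau$ and put $\Lambda:=\log\log(4t/\tau)$, so that $\Lambda\ge\log\log4>0$.

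We call a smooth Hamiltonian $H$ \emph{generic} if it is a positive multiple of $e^{-|z|^2}$ outside some disc, and its critical points are nondegenerate and have distinct values. We recall the phase portrait of such an $H$, which follows from the Morse lemma and the Jordan curve theorem. There are finitely many critical points, and all connected components of level sets are compact. Each component is an extremum, a closed orbit, or a figure eight
\begin{equation*}
\Gamma_q=\gamma_q^1\cup\gamma_q^2,
\end{equation*}
made of two homoclinic loops that meet only at a saddle $q$. Thus the union $\mathcal O$ of the closed orbits has full measure.

The set $\R^2\setminus\Gamma_q$ has three components, with boundaries $\gamma_q^1$, $\gamma_q^2$ and $\Gamma_q$. Near its boundary, each component is filled by closed orbits that follow the whole of that boundary. In particular $H-H(q)$ has constant sign there. Two of the components are bounded. We call them $U_q^1,U_q^2$, labelled so that $\gamma_q^i\subset\partial U_q^i$. If one loop surrounds the other, they are the inside of the inner loop and the region between the loops.

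The jump of our extension across $\Gamma_q$ will be measured by the function
\begin{equation*}
Q(a,a'):=\begin{cases}\min\{ta,\ ta',\ t^2,\ (a+a')^2\}&\text{if }a+a'>\tau/2,\\0&\text{otherwise.}\end{cases}
\end{equation*}
The next lemma sums these contributions.

\begin{lemma}\label{L_tree}
Let $H$ be generic. Let $\omega$ be a smooth vector field on $\R^2$ that is a positive multiple of $b=\nabla^\perp H$ at every point of $\{b\neq0\}$, with $\curl\omega\in L^1$. Set $a_q^i:=\int_{\gamma_q^i}|\omega|\,d\Haus^1$. Then
\begin{equation*}
\sum_{q\ \mathrm{saddle}}Q(a_q^1,a_q^2)\le Ct\Lambda\int_{\R^2}|\curl\omega|\,dz.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\mu:=|\curl\omega|\Leb^2$ and $\mu_q^i:=\mu(U_q^i)$.

\smallskip\noindent\emph{Step 1}. Since $H-H(q)$ has constant sign in $U_q^i$ near the boundary, $b$ runs along the whole of $\partial U_q^i$ in the positive sense, or along the whole of it in the negative sense. By Stokes' theorem,
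\begin{equation}\label{E_Stokes}
a_q^i\le\int_{\partial U_q^i}|\omega|\,d\Haus^1=\Big|\int_{U_q^i}\curl\omega\,dz\Big|\le\mu_q^i.
\end{equation}

\smallskip\noindent\emph{Step 2}. We show that for every $\ell>0$
\begin{equation}\label{E_scale}
\sum_{q:\ \max\{a_q^1,a_q^2\}\ge\ell}\min\{a_q^1,a_q^2,\ell\}\le\mu(\R^2).
\end{equation}
Let $V_q:=\Gamma_q\cup U_q^1\cup U_q^2$. The figure eights are connected and pairwise disjoint. Hence, for $q\neq q'$, either $V_q\cap V_{q'}=\emptyset$, or $V_{q'}\subset U_q^i$ for some $i$, or $V_q\subset U_{q'}^i$ for some $i$.

The function $\Phi(m):=(m-\ell)_+$ is nondecreasing and superadditive on $[0,\infty)$. Put
\begin{equation*}
\Delta_q:=\Phi(\mu_q^1+\mu_q^2)-\Phi(\mu_q^1)-\Phi(\mu_q^2)\ge0.
\end{equation*}
We claim that $\sum_{V_q\subset U}\Delta_q\le\Phi(\mu(U))$ for every open set $U$, and argue by induction on the number of terms. The empty sum is trivial. Otherwise, consider the sets $V_q\subset U$ that are maximal for inclusion. They are disjoint, and every other $V_{q'}\subset U$ lies in exactly one $U_q^i$ with $V_q$ maximal. The inductive hypothesis applies to these $U_q^i$ and gives
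\begin{equation*}
\sum_{V_q\subset U}\Delta_q\le\sum_{V_q\text{ maximal}}\Phi(\mu_q^1+\mu_q^2)\le\Phi(\mu(U)).
\end{equation*}
In particular $\sum_q\Delta_q\le\mu(\R^2)$. If $\max\{\mu_q^1,\mu_q^2\}\ge\ell$, then $\Delta_q=\min\{\mu_q^1,\mu_q^2,\ell\}$. Together with \eqref{E_Stokes}, this proves \eqref{E_scale}.

\smallskip\noindent\emph{Step 3}. Let $\ell_k:=2^{-2^k}t$ for $k\ge0$, so that $\ell_{k-1}^2=t\ell_k$. Suppose that $a\le a'$ and $Q(a,a')>0$, and let $k$ be the least index with $\ell_k\le a'$. If $k=0$, then $t^2=2t\ell_k$. If $k\ge1$, then $(a+a')^2\le4\ell_{k-1}^2=4t\ell_k$. In both cases
\begin{equation*}
Q(a,a')\le4t\min\{a,\ell_k\}.
\end{equation*}
Moreover, if $k\ge1$ then $\ell_{k-1}>a'>\tau/4$, so $k<1+\log_2\log_2(4t/\tau)$. Thus at most $C\Lambda$ indices occur. We conclude by summing \eqref{E_scale} over the corresponding values $\ell=\ell_k$.
\end{proof}

We next build the extension for a generic Hamiltonian. Fix smooth monotone functions $\vartheta,\psi:[0,\infty)\to[0,1]$ such that $\vartheta(r)=r^4$ for $r\le1/2$, $\vartheta=1$ on $[1,\infty)$, $\psi=1$ on $[0,1]$, and $\psi=0$ on $[2,\infty)$. For $j\in\Z$ and $w\in\R^2$ set
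\begin{gather*}
m_j:=2^{j-1}/\kappa,\qquad M_j:=2^{j+1}\kappa,\qquad\chi_j(w):=\psi(2^{-j}|w|)-\psi(2^{1-j}|w|),\\
\rho_j(w):=\vartheta(|w|/m_j),\qquad F_j(w):=\psi(|w|/M_j)\,w.
\end{gather*}
The $\chi_j$ form a partition of unity on $\R^2\setminus\{0\}$, and $\chi_j$ is supported in $\{2^{j-1}\le|w|\le2^{j+1}\}$. We have $|F_j|\le2M_j$, and
\begin{equation}\label{E_inactive}
\rho_j(w)=1,\qquad F_j(w)=w\qquad\text{if }m_j\le|w|\le M_j.
\end{equation}

Let $I_s^j$ and $T_j$ be the functions on $\mathcal O$ given by Lemma \ref{L_var} with $\rho=\rho_j(b)$ and $f=F_j(b)$. Let $\Pi(R,w)$ be the projection of $w$ onto the closed disc of radius $R\ge0$ centered at the origin. It satisfies $|\Pi(R,w)-\Pi(R',w')|\le|R-R'|+|w-w'|$. Finally, let
\begin{equation*}
\phi(T):=\min\{T,\ t,\ (2T-\tau)_+\}.
\end{equation*}
This function is nondecreasing and $2$-Lipschitz. It vanishes on $[0,\tau/2]$, equals $T$ on $[\tau,t]$, and equals $t$ on $[t,\infty)$. For $0\le s\le t$ we define on $\mathcal O$
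\begin{equation}\label{E_W}
W_s^j:=\chi_j(b)\,\Pi\big(M_j\phi(T_j),I_s^j\big),\qquad W_s:=\sum_{j\in\Z}W_s^j.
\end{equation}

\begin{lemma}\label{L_main}
Let $H$ be generic and let $b=\nabla^\perp H$. Then $|W_s|\le4\kappa t|b|$, and there is a measure $\nu$ with $\nu(\R^2)\le C\kappa^3\Lambda t\|Db\|$ such that $|DW_s|\le\nu$ on $\R^2$ for all $s\in[0,t]$.
\end{lemma}

\begin{proof}
We have $|W_s^j|\le M_jt\chi_j(b)\le4\kappa t|b|\chi_j(b)$. This gives the first claim, and shows that the series in \eqref{E_W} converges in $L^1$.

In Steps 1 and 2 the index $j$ is fixed, and we use the notation \eqref{E_frame} with $\rho=\rho_j(b)$. By the choice of $\vartheta$, the field $\omega$ extends smoothly to $\R^2$. Moreover $r\vartheta'(r)\le C\vartheta(r)$, so that
\begin{equation}\label{E_curl}
|\curl\omega|\le C\frac{\rho_j(b)}{|b|^2}|Db|,\qquad|Df|\le C\mathbf 1_{\{|b|\le2M_j\}}|Db|.
\end{equation}

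\smallskip\noindent\emph{Step 1: the gradient in $\mathcal O$}. The map $W_s^j$ is locally Lipschitz in $\mathcal O$. Where $\chi_j(b)\ne0$ we have $\rho=1$, $|\omega|\le2^{1-j}$ and $|b|\le2^{j+1}$. The gradient of $\phi(T_j)$ vanishes a.e. on $\{T_j\ge t\}$. Hence \eqref{E_DI} and \eqref{E_DT} give, a.e. in $\mathcal O$,
\begin{equation*}
|\nabla W_s^j|\le G_j:=M_jt|\nabla(\chi_j(b))|+\chi_j(b)\int_0^tg_j(Y_r)\,dr,
\end{equation*}
where
\begin{equation*}
g_j:=2^{1-j}|Df||u|+2^{j+1}\Big(\frac{|Df|}{|b|}+6M_j|\sigma|\Big).
\end{equation*}
Now $\chi_j(b)\le\rho$, and $Y_r$ preserves $\rho\Leb^2$ on $\mathcal O$. So the second term of $G_j$ has integral at most $t\int\rho g_j$. By \eqref{E_curl},
\begin{equation}\label{E_ac}
\begin{split}
\int G_j\,dz\le Ct\int\Big(&\kappa\mathbf 1_{\{2^{j-1}\le|b|\le2^{j+1}\}}+\frac{|b|}{2^j}\mathbf 1_{\{|b|\le2M_j\}}\\
&+\frac{2^j\rho_j(b)}{|b|}+\kappa\frac{4^j\rho_j(b)}{|b|^2}\Big)|Db|\,dz.
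\end{split}
\end{equation}

\smallskip\noindent\emph{Step 2: the jumps}. Fix a saddle $q$ and omit it from the notation. We consider the loop $\gamma^1$; the argument for $\gamma^2$ is symmetric. Since $|u|=1/|\omega|$, the number $a^i$ of Lemma \ref{L_tree} is the time that $Y$ needs to run through $\gamma^i$. We parametrize $\gamma^1\setminus\{q\}$ by this time $r\in(0,a^1)$.

By the Morse lemma, all level sets have length $O(\delta)$ in the disc $B_\delta(q)$. As $\omega$ is bounded, each passage of $Y$ through this disc takes time $O(\delta)$, uniformly in the orbit. Away from $q$ the flow depends continuously on the initial point. We therefore have the following limits as $z\to\gamma^1(r)$, uniformly in the time interval $[0,t]$.
\begin{itemize}
\item From one side, $T_j(z)\to a^1$, and the trajectory of $z$ tends to the periodic motion along $\gamma^1$ that starts at $\gamma^1(r)$.
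\item From the other side, $T_j(z)\to a^1+a^2$, and the trajectory tends to the periodic motion that starts at $\gamma^1(r)$ and runs through the two loops in turn.
\end{itemize}
Let $e(r)$ be the time that the second motion spends on $\gamma^2$ during $[0,t]$. If we delete its visits to $\gamma^2$ up to time $s$, we obtain the first motion on a time interval shorter than $[0,s]$ by at most $e(r)$. Since $|f|\le2M_j$, the two limits of $I_s^j$ differ by at most $4M_je(r)$. Hence, for every $s\le t$, the jump of $W_s^j$ at $\gamma^1(r)$ is at most $\chi_j(b)J_j$, where
\begin{equation*}
J_j(\gamma^1(r)):=M_j\min\big\{4e(r)+\phi(a^1+a^2)-\phi(a^1),\ 2\phi(a^1+a^2)\big\}.
\end{equation*}

Put $a_*:=\min\{a^1,a^2,t\}$. For fixed $s'\in[0,t]$, consider the set of $r\in(0,a^1)$ such that $r+s'\in(a^1,a^1+a^2)$ modulo $a^1+a^2$. Its measure is at most $a^1$, at most $a^2$ and at most $s'$. By Fubini's theorem,
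\begin{equation*}
\int_0^{a^1}e(r)\,dr\le ta_*.
\end{equation*}
Next, $a^1(\phi(a^1+a^2)-\phi(a^1))$ vanishes if $a^1\ge t$, and otherwise it is at most $a^1\min\{2a^2,t\}\le2ta_*$. Finally, $a^1\phi(a^1+a^2)$ is at most $(a^1+a^2)^2$, and it vanishes if $a^1+a^2\le\tau/2$. Altogether,
\begin{equation*}
\int_0^{a^1}J_j(\gamma^1(r))\,dr\le6M_jQ(a^1,a^2).
\end{equation*}
Where $\chi_j(b)\neq0$ we have $d\Haus^1=|b|\,dr\le2^{j+1}dr$. Let $\Gamma:=\bigcup_q\Gamma_q$. Summing over all loops, and using Lemma \ref{L_tree} and \eqref{E_curl}, we obtain
\begin{equation}\label{E_jump}
\int_\Gamma\chi_j(b)J_j\,d\Haus^1\le Ct\Lambda\kappa\int\frac{4^j\rho_j(b)}{|b|^2}|Db|\,dz.
\end{equation}

\smallskip\noindent\emph{Step 3: the sum over $j$}. The bounded map $W_s^j$ has compact support in $\{b\ne0\}$, where the complement of $\mathcal O$ is a smooth embedded curve. Off this curve its gradient is integrable, and along it there are one-sided limits. Thus $W_s^j\in\BV(\R^2;\R^2)$ and
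\begin{equation*}
|DW_s^j|\le\nu_j:=G_j\Leb^2+\chi_j(b)J_j\,\Haus^1\llcorner\Gamma.
\end{equation*}
The measure $\nu_j$ does not depend on $s$. Since $\rho_j(w)\le C\min\{1,(2^{-j}\kappa|w|)^4\}$, summing geometric series gives, for $w\ne0$,
\begin{equation*}
\sum_j\frac{|w|}{2^j}\mathbf 1_{\{|w|\le2M_j\}}+\sum_j\frac{2^j\rho_j(w)}{|w|}\le C\kappa,\qquad\sum_j\frac{4^j\rho_j(w)}{|w|^2}\le C\kappa^2.
\end{equation*}
By \eqref{E_ac} and \eqref{E_jump}, the measure $\nu:=\sum_j\nu_j$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_global}]
The bound \eqref{E_size} follows from Lemma \ref{L_size} and Chebyshev's inequality.

We mollify $H$ and add a small positive multiple of $e^{-|z|^2}$. The resulting function has no critical points outside a disc. It becomes generic after a compactly supported perturbation that is arbitrarily small in $C^2$ \cite[Chapter 6]{Hir}. In this way we find generic Hamiltonians $H_n$ such that the fields $b_n=\nabla^\perp H_n$ are equibounded, converge to $b$ in $L^1$, and satisfy $\limsup_n\|Db_n\|\le\|Db\|$.

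Let $W_{n,s}$ and $\nu_n$ be given by Lemma \ref{L_main} for $H_n$. Passing to a subsequence, we may assume that \eqref{E_conv} holds and that $\nu_n$ converges weakly$^*$ to a measure $\nu$, which satisfies \eqref{E_main}. For each $s$, a further subsequence of $W_{n,s}$ converges in $L^1_\loc$ to a map $W_s$ with $|W_s|\le4\kappa t|b|$ and $|DW_s|\le\nu$. It remains to prove that
\begin{equation}\label{E_limit}
W_{n,s}(z)\to X(s,z)-z\qquad\text{for a.e. }z\in E.
\end{equation}

Fix $z\in E$ that satisfies \eqref{E_conv} and lies on a closed orbit of every $b_n$. If $b(z)=0$, then $X(s,z)=z$ because $\kappa_t(z)<\infty$, while $|W_{n,s}(z)|\le4\kappa t|b_n(z)|\to0$.

Suppose that $b(z)\ne0$. For large $n$, only the indices $j$ with $2^{j-1}\le|b(z)|\le2^{j+1}$ contribute to $W_{n,s}(z)$, and their weights $\chi_j(b_n(z))$ add up to $1$. Fix such an index. Denote by $I_n(s)$ and $T_n$ the values at $z$ of the functions $I_s^j$ and $T_j$ associated with $H_n$. It suffices to show that
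\begin{equation}\label{E_limit2}
I_n(s)\to X(s,z)-z\qquad\text{and}\qquad\liminf_nM_j\phi(T_n)\ge|X(s,z)-z|.
\end{equation}

Let $v_n(r):=b_n(X_n(r,z))$ and $\theta_n(s):=\int_0^s\rho_j(v_n(r))\,dr$. The time-changed flow of $b_n$ reaches $X_n(s,z)$ at time $\theta_n(s)$. Since $z\in E$, we have $m_j\le|b(X(r,z))|\le M_j$ for a.e. $r\in(0,t)$. By \eqref{E_conv}, \eqref{E_inactive} and dominated convergence, $\theta_n(s)\to s$ uniformly on $[0,t]$, and
\begin{equation*}
I_n(\theta_n(s))=\int_0^sF_j(v_n(r))\rho_j(v_n(r))\,dr\to\int_0^sb(X(r,z))\,dr=X(s,z)-z.
\end{equation*}
As $I_n$ is $2M_j$-Lipschitz, the first part of \eqref{E_limit2} follows.

For the second part, take any subsequence along which $T_n\to T_*\in[0,\infty]$. If $T_*\ge t$, then $M_j\phi(T_n)\to M_jt\ge|X(s,z)-z|$. Suppose that $T_*<t$, and let $P_n$ be the period of $X_n(\cdot,z)$, so that $\theta_n(P_n)=T_n$. Since $\theta_n$ is increasing and $\theta_n(t)\to t$, we have $P_n<t$ for large $n$, and hence $P_n\to T_*$. The curve $X(\cdot,z)$ is not constant, and it is the locally uniform limit of equi-Lipschitz curves of period $P_n$. Therefore $T_*>0$, and $T_*$ is a period of $X(\cdot,z)$. In particular $T_*\ge P(z)\ge\tau$, and
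\begin{equation*}
|X(s,z)-z|\le M_jT_*=M_j\phi(T_*).
\end{equation*}
This proves \eqref{E_limit2}, and with it \eqref{E_limit}.
\end{proof}

\begin{remark}
For discontinuous vector fields, jumps occur even under Sobolev regularity. Let $H(x,y)=xy/\sqrt{x^2+y^2}$ near the origin. There $b\in W^{1,p}$ for every $p<2$, and $1/2\le|b|\le1$. Points of the $x$-axis reach the origin at unit speed, and their neighbors on the two sides leave along opposite halves of the $y$-axis. Thus $b\in W^{1,p}$ does not allow one to take $W_s\in W^{1,1}$ in Theorem \ref{T_global}.
\end{remark}

\section{Lusin--Lipschitz estimate and mixing}

Here we deduce Theorem \ref{T_Lusin} and Corollary \ref{C_mix}. We use two standard properties of the Hardy--Littlewood maximal operator $\mathcal M$ (see \cite{AFP,CDL}). First, $\Leb^2(\{\mathcal M\nu>\lambda\})\le C\nu(\R^2)/\lambda$ for every finite measure $\nu$. Second, if $W\in\BV$, then for $z,z'$ outside a null set
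\begin{equation*}
|W(z)-W(z')|\le C_0|z-z'|\big(\mathcal M|DW|(z)+\mathcal M|DW|(z')\big).
\end{equation*}

\begin{proof}[Proof of Theorem \ref{T_Lusin}]
Let $\Theta:=\log\kappa_t+t/P$. By Lemma \ref{L_size}, $\int\Theta\le2t\|Db\|$. For each integer $k\ge1$ we have $\{\Theta\le k\}\subset E(t,e^k,t/k)$. Let $\nu_k$ be the measure given by Theorem \ref{T_global} for these parameters, and let $h_k:=C_0\mathcal M\nu_k$. Then
\begin{equation}\label{E_weak}
\Leb^2(\{h_k>\lambda\})\le Ce^{4k}t\|Db\|/\lambda\qquad\text{for all }\lambda>0.
\end{equation}
We apply the second property above to $W_s$ for rational $s$, and use the continuity of the trajectories. This gives a null set $\mathcal N$ such that, for all $k$, all $s\le t$ and all $z,z'\in\{\Theta\le k\}\setminus\mathcal N$,
\begin{equation}\label{E_point}
|X(s,z)-X(s,z')|\le\big(1+h_k(z)+h_k(z')\big)|z-z'|.
\end{equation}

\smallskip\noindent\emph{Proof of (1)}. With the convention $\sup\emptyset=0$, let
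\begin{equation*}
K(z):=\sup\big\{k\ge1:\ \Theta(z)>k\ \text{ or }\ 2h_k(z)>e^{5(k-1)}\big\}.
\end{equation*}
By \eqref{E_weak},
\begin{equation*}
\int K\,dz\le\int\Theta\,dz+\sum_{k\ge1}k\,\Leb^2\big(\{2h_k>e^{5(k-1)}\}\big)\le Ct\|Db\|.
\end{equation*}
If $K(z)$ and $K(z')$ are finite, we may use \eqref{E_point} with $k=1+\max\{K(z),K(z')\}$. The factor on its right-hand side is then at most $2e^{5(k-1)}$. So we take $g=5K$ outside $\mathcal N$, and $g=\infty$ on $\mathcal N$.

\smallskip\noindent\emph{Proof of (2)}. Let $\lambda:=t\|Db\|/\e$, and let $C_1$ be a large absolute constant. If $\lambda\ge1/4$, take $B=\{g>C_1\lambda\}$. By (1), $\Leb^2(B)\le\e$ and the Lipschitz constant is at most $2e^{2C_1\lambda}\le e^{C\lambda}$. If $\lambda<1/4$, take $B=\mathcal N\cup\{\Theta>1\}\cup\{h_1>C_1\lambda\}$. Again $\Leb^2(B)\le\e$, and by \eqref{E_point} the Lipschitz constant is at most $1+2C_1\lambda$.

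\smallskip\noindent\emph{The torus}. We may assume that $b$ is not constant. Its periodic lift equals $\nabla^\perp H$, with $H$ Lipschitz and $H(0)=0$. Fix $\zeta\in C_c^\infty(\R^2)$ equal to $1$ on $[-1,2]^2$. For a large multiple $R$ of $3$, the field $b_R:=\nabla^\perp(\zeta(\cdot/R)H)$ satisfies \eqref{E_ass}, and
\begin{equation*}
\|Db_R\|\le CR^2|Db|(\T^2)+CR\|b\|_{L^\infty}\le2CR^2|Db|(\T^2).
\end{equation*}
If $R>t\|b\|_{L^\infty}+1$, the flows of $b_R$ and of the lift agree up to time $t$ for a.e. initial point in $[0,R]^2$, because the flows of their mollifications do.

Divide $[0,R]^2$ into $R^2/9$ blocks of $3\times3$ unit squares. In each block, any two points of $\T^2$ have lifts that realize their distance. The function given by (1) for $b_R$ has integral at most $Ct|Db|(\T^2)$ on some block. Its sum over the nine lifts in that block is the required $g$. Likewise, the set given by (2) for $b_R$, with $\e R^2/9$ in place of $\e$, meets some block in measure at most $\e$. The projection of this intersection is the required $B$, up to a null set.
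\end{proof}

The passage to mixing is the argument of \cite[Section 6]{CDL}.

\begin{proof}[Proof of Corollary \ref{C_mix}]
We may assume $\delta<1/8$. Let $Z$ be the inverse of $X(t)$, which is the flow of $-b$ at time $t$. By Theorem \ref{T_Lusin}, $Z$ is $L$-Lipschitz outside a set $B$ with $\Leb^2(B)\le\alpha/10$, where $L=\exp(Ct|Db|(\T^2)/\alpha)$. By Fubini's theorem, the set
\begin{equation*}
B':=\{z:\Leb^2(B\cap B_\delta(z))\ge\alpha\Leb^2(B_\delta)\}
\end{equation*}
has measure at most $1/10$. The strip $A':=\{1/8<y<3/8\}$ has measure $1/4$, so there is $z\notin B\cup B'$ with $Z(z)\in A'$. Since $z\notin B'$, the hypothesis provides $z'\in B_\delta(z)\setminus B$ with $Z(z')\notin A$. Hence $1/8\le\dist(Z(z),Z(z'))\le L\delta$.
\end{proof}

\section{Examples}

The two parts of Proposition \ref{P_example} are proved separately. We write $z=(x,y)$.

\subsection{Exponential growth of the Lipschitz constant}\label{Ss_exp}
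We use a self-similar Hamiltonian and follow its crossing time, in the spirit of \cite{ABC2} and \cite[Section 4]{Mar}. Here the scaling is chosen so that all generations have the same cost in total variation and carry the same flux.

Let $S:=[-1,2]^2$. In its interior choose five disjoint squares $S_i=c_i+\frac14S$, $i=0,\dots,4$. Choose there also five disjoint closed rectangles of the form $R_i=J_i\times[\frac{i-1}5,\frac{i+2}5]$. Let $\mathcal D$ be the group of diffeomorphisms of $\R^2$ that equal the identity outside a compact subset of the interior of $S$. By the disc theorem \cite[Chapter 8]{Hir}, some $\Psi\in\mathcal D$ maps each $S_i$ onto $R_i$ by an affine map with positive diagonal linear part. Its second component satisfies $\Psi_2(c_i+z/4)=(i+y)/5$ for $z\in S$.

Let $\mathcal G$ be the set of second components of elements of $\mathcal D$. For $H\in\mathcal G$ define $\mathcal RH:=\Psi_2$ outside $\bigcup_iS_i$, and
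\begin{equation*}
\mathcal RH(c_i+z/4):=\frac{i+H(z)}5\qquad\text{for }z\in S.
\end{equation*}
Then $\mathcal RH\in\mathcal G$, as one sees by composing $\Psi$ with five rescaled copies of a diffeomorphism associated with $H$. By scaling,
\begin{equation}\label{E_rec1}
\begin{gathered}
\|D^2\mathcal RH\|_{L^1}\le\|D^2\Psi_2\|_{L^1}+\|D^2H\|_{L^1},\\
\|\nabla\mathcal RH\|_{L^\infty}\le\max\{\|\nabla\Psi_2\|_{L^\infty},\|\nabla H\|_{L^\infty}\}.
\end{gathered}
\end{equation}

Each level set of $H\in\mathcal G$ is a single trajectory of $-\nabla^\perp H$, and this field equals $(1,0)$ outside $S$. For $h\in(-1,2)$ let $3+d_H(h)$ be the time that the trajectory $\{H=h\}$ spends in $S$, and let $d_H(h)=0$ for other $h$. The function $d_H$ is smooth. In $S_i$, lengths are multiplied by $1/4$ and speeds by $4/5$. Therefore
\begin{equation}\label{E_rec2}
d_{\mathcal RH}(h)=d_{\Psi_2}(h)+\frac5{16}\sum_{i=0}^4d_H(5h-i).
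\end{equation}
At most three terms of the sum are nonzero and $15/16<1$, so $\|d_{\mathcal R^NH}\|_{L^\infty}$ is bounded in $N$.

Let $H^0(x,y):=y$. Take $\varphi,\beta\in C_c^\infty((0,1))$ with $\int\varphi=1$ and with $\beta\not\equiv0$ small in $C^1$. Let $H^1\in\mathcal G$ be the function whose level set $h$ is the graph $y=h+\varphi(x)\beta(h)$. Then $d_{H^0}=0$ and $d_{H^1}=\beta'$. By \eqref{E_rec2}, for $h\in(0,1)$,
\begin{equation*}
d_{\mathcal R^NH^1}(h)-d_{\mathcal R^NH^0}(h)=\Big(\frac5{16}\Big)^N\beta'\big(5^Nh-\lfloor5^Nh\rfloor\big).
\end{equation*}
Hence there is $c_*>0$ such that, for every $N$, one of the two functions $\mathcal R^NH^0$ and $\mathcal R^NH^1$, which we call $H_N$, satisfies $|d_{H_N}'|\ge c_*(25/16)^N$ on a subset of $(0,1)$ of measure $c_*$.

Let $t_0:=5+\sup_N\|d_{H_N}\|_{L^\infty}$, and let $\zeta\in C_c^\infty(\R^2)$ be equal to $1$ on $[-3t_0,3t_0]^2$. Set $b_N:=-t_0\nabla^\perp(\zeta H_N)$. By \eqref{E_rec1}, these fields are equibounded and $\|Db_N\|\le CN$. For $z\in(-2,-1)\times(0,1)$ we have
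\begin{equation*}
X_N(1,z)=\big(x+t_0-d_{H_N}(y),\,y\big).
\end{equation*}
Consequently
\begin{equation}\label{E_big}
\Leb^2\big(\{b_N\ne0,\ |\partial_yX_N(1)|\ge c_*(25/16)^N\}\big)\ge c_*.
\end{equation}
If $\Leb^2(B)<c_*$, the set in \eqref{E_big} contains a density point of $\R^2\setminus B$. At such a point $|\partial_yX_N(1)|$ is at most the Lipschitz constant of $X_N(1)$ on $\R^2\setminus B$. This proves Proposition \ref{P_example}(1).

\begin{remark}\label{R_local}
The conclusion of \cite[Theorem 1.4]{Mar} is written, in the arXiv version, as $X(t)\in\BV(\Omega)$. Its proof treats each set of an exhaustion of $\Omega$, and the statement has to be read in this local sense. Indeed, let $b$ be the sum of translates of the fields $N^{-2}b_N(N^2\,\cdot)$, with disjoint supports inside a bounded set. Then $b$ is continuous and belongs to $W^{1,1}$. By Sard's theorem, applied to each summand, and by the coarea formula, $\Omega$ has full measure in $\{b\neq0\}$. So \eqref{E_big} gives $\int_\Omega|DX(1)|\ge\sum_Nc_*^2N^{-4}(25/16)^N=\infty$. In particular, the weight in Proposition \ref{P_local} cannot be omitted.
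\end{remark}

\subsection{Optimality of the double logarithm}
Let $l_0:=1/100$ and $l_{k+1}:=l_k^2/100$, so that $l_k/l_{k+1}$ is an even integer. Fix $N\ge1$ and put $\tau:=l_N$. Then $\log\log(4/\tau)\le CN$.

We list the points of $l_N\Z\cap(0,l_0)$ as $x_1,\dots,x_K$, in $N$ groups. The points of $l_1\Z$ come first, then the remaining points of $l_2\Z$, and so on. Each group is ordered from right to left. For small $\e>0$ set
\begin{gather*}
f(x):=\min\Big\{x,\ l_0-x,\ (K+1)\e,\ \min_{1\le i\le K}\big(i\e+|x-x_i|\big)\Big\},\\
H(x,y):=(f(x)-|y|)_+.
\end{gather*}
Then $b=\nabla^\perp H$ equals $(\sgn y,f'(x))$ on $\{|y|<f(x)\}$ and vanishes elsewhere. It is piecewise constant. Its jumps lie on the $x$-axis, on the graphs of $\pm f$, and on $O(K)$ vertical segments of length $O(K\e)$. Hence $\|Db\|\le Cl_0$ for small $\e$.

Let $0\le i\le K$ and $i\e<h<(i+1)\e$. The components of $\{f>h\}$ are the components of $(0,l_0)\setminus\{x_1,\dots,x_i\}$, shortened at each end by at most $(K+1)\e$. Over each such component $J$, the level set $\{H=h\}$ is a closed polygon. The motion along these polygons preserves $\Leb^2$, so it is the regular Lagrangian flow. Its first coordinate moves at unit speed and is reflected at the endpoints of $J$. The period is $2|J|\ge\tau$ for small $\e$, and the speed lies in $[1,\sqrt2]$. Thus $E(1,\sqrt2,\tau)$ has full measure.

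Consider a particle that starts from $x$ to the right at unit speed and is reflected at $0,l_0,x_1,\dots,x_i$. Let $\beta_i(x)$ be its position at time $1$. For $x\in(0,l_0)\setminus l_N\Z$, the first component of $X(1,(x,f(x)-h))$ tends to $\beta_i(x)$ as $\e\to0$, uniformly in $h\in(i\e,(i+1)\e)$. Slicing along vertical lines and using Fatou's lemma, we get
\begin{equation}\label{E_slice}
\liminf_{\e\to0}|D(X(1)-\id)|(\R^2)\ge\sum_{i=1}^K\int_0^{l_0}|\beta_i-\beta_{i-1}|\,dx.
\end{equation}

Fix $0\le k<N$ and let $a:=l_{k+1}$. After a translation by a multiple of $l_k$, a point $x_i$ of group $k+1$ cuts an interval $(0,L+a)$ at $L$, where $L<l_k$. Exactly $l_0/(2a)$ points of this group have $L\ge l_k/2$, and we consider only these. For $x\in(0,L)$, in the translated coordinate,
\begin{equation*}
\beta_i(x)=\dist(x+1,2L\Z),\qquad\beta_{i-1}(x)=\dist(x+1,2(L+a)\Z).
\end{equation*}
On a subset of $(0,L)$ of measure $L/2$ we have $L/4\le|x+1-2Ln|\le3L/4$ for some integer $n=n(x)$. Here $1/2\le2Ln\le2$. Since $a\le L^2/25$, it follows that
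\begin{equation*}
\frac a{2L}\le2an\le\frac{2a}L<\frac L4.
\end{equation*}
So $x+1-2(L+a)n$ has the same sign as $x+1-2Ln$, and its modulus is less than $L$. Hence $|\beta_i(x)-\beta_{i-1}(x)|=2an\ge a/(2L)$ on this subset.

Each of the points considered therefore contributes at least $a/4$ to the sum in \eqref{E_slice}, and each group contributes at least $l_0/8$. For small $\e$ we conclude that
\begin{equation*}
|D(X(1)-\id)|(\R^2)\ge\frac{Nl_0}{16}\ge c\log\log(4/\tau)\,\|Db\|.
\end{equation*}
This proves Proposition \ref{P_example}(2).

\end{document}
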